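\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\begin{document}

\title{Stability and oscillatory instability of transonic shocks in non-isentropic nozzle flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A steady transonic shock in a divergent nozzle is known to be dynamically stable when the flow is isentropic or the nozzle is nearly straight. In this paper, the problem is solved for the full quasi-one-dimensional Euler system of a polytropic gas, with no restriction on the strength of the shock or the slope of the nozzle. We find an explicit number $\Gamma$, depending only on the adiabatic exponent $\gamma$ and the Mach number behind the shock. If $\Gamma<1$, the shock is nonlinearly exponentially stable in every divergent nozzle. If $\Gamma>1$, it is nonlinearly unstable in some divergent nozzle. Two applications are given. First, all transonic shocks in all divergent nozzles are stable if and only if $\gamma\le3$. Second, divergence at the shock alone is not sufficient: for every gas and every shock strength, an arbitrarily small corrugation of a long nozzle can excite growing oscillations.
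\end{abstract}

\maketitle

\section{Introduction}

A transonic shock is a discontinuity across which a gas passes from supersonic to subsonic speed. Courant and Friedrichs \cite{CF} described how such a shock stands in the widening part of a nozzle, at a position selected by the exit pressure. The same boundary data may admit several steady shocks \cite{EGM}, so it is a basic problem to decide which of them are dynamically stable. The standard model is the quasi-one-dimensional Euler system
\begin{equation}\label{euler}
\left\{\begin{array}{l}
(A\rho)_t+(A\rho u)_x=0,\\
(A\rho u)_t+(A\rho u^2)_x+Ap_x=0,\\
\Big(A\big(\frac{\rho u^2}{2}+\frac{p}{\gamma-1}\big)\Big)_t+\Big(Au\big(\frac{\rho u^2}{2}+\frac{\gamma p}{\gamma-1}\big)\Big)_x=0,
\end{array}\right.\quad x\in(-l,L).
\end{equation}
Here $\rho,u,p$ are the density, velocity and pressure, $\gamma>1$, and the cross-section $A(x)$ is smooth and positive. A constant supersonic state is prescribed at $x=-l$, and a constant pressure at $x=L$.

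Liu \cite{Liu} proved that a weak shock in a nearly straight duct is stable where the duct widens and unstable where it narrows. Xin and Yin \cite{XY} treated shocks that need not be weak, for symmetric flows in slowly varying nozzles. For isentropic flow, Rauch, Xie and Xin \cite{RXX} proved stability in divergent nozzles with no smallness assumption on either the shock or the slope; see also \cite{OS}. More recently, shocks driven by time-periodic boundary data were studied in \cite{ZQY}, and for strong shocks of the full system in \cite{QWYZ}. As far as we know, it has remained open whether the theorem of \cite{RXX} holds for the full system (\ref{euler}).

The difficulty comes from the entropy. A moving shock emits entropy waves. When they are carried through a region of varying cross-section they generate sound \cite{MC}, and this sound returns to the shock. The acoustic energy therefore has a source of no definite sign, which is not small unless the nozzle is nearly straight. Foglizzo and Tagger \cite{FT} identified this feedback loop as a cause of instability in accretion flows, and argued that its efficiency in a nozzle is only moderate.

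In this paper, we determine the largest gain that the loop can have in a divergent nozzle. It is the number $\Gamma$ defined in (\ref{Gamma}). The main step is an explicit weighted energy, for which the entropy source becomes part of a perfect square whose sign is fixed by that of $A'$. This gives nonlinear stability whenever $\Gamma<1$. Conversely, when $\Gamma>1$ we construct a divergent nozzle whose characteristic equation has a pair of complex roots with positive real part. The use of diagonal weights, and the passage from a linear to an $H^2$ estimate, follow the Lyapunov method of \cite{BC}, which was applied to hydraulic jumps in \cite{BCHS}. The passage from linear to nonlinear instability follows the scheme of \cite{FSV}.

Two applications are worked out. In the first, we show that $\Gamma<1$ for all shocks when $1<\gamma\le3$, while $\Gamma>1$ for weak shocks when $\gamma>3$. Thus the theorem of \cite{RXX} extends to the full system exactly when $\gamma\le3$, a range that contains the physical values $\gamma\le5/3$. In the second, we show for every $\gamma>1$ that Liu's local criterion fails in long corrugated nozzles of arbitrarily small slope.

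The rest of the paper is arranged as follows. Section \ref{s2} derives the linearized problem and its characteristic equation. Section \ref{s3} proves the general results on nonlinear stability and instability. They are applied to divergent nozzles in section \ref{s4} and to a corrugated nozzle in section \ref{s5}. Section \ref{s6} contains some final remarks.

\section{Linearization and the Characteristic Equation}\label{s2}

\subsection{Steady Shocks and Their Perturbations}

Write $U=(\rho,u,p)$ and
\[
c^2=\frac{\gamma p}{\rho},\quad h=\frac{c^2}{\gamma-1},\quad M=\frac uc,\quad Z=uc,\quad \mu=\frac{\gamma-1}{2}M^2 .
\]
A prime denotes $d/dx$ and a dot denotes $d/dt$. Across a shock $x=\xi(t)$ the Rankine--Hugoniot conditions are
\begin{equation}\label{RH}
[\rho(u-\dot\xi)]=0,\qquad [\rho(u-\dot\xi)^2+p]=0,\qquad \big[\tfrac12(u-\dot\xi)^2+h\big]=0 .
\end{equation}
We always assume

$(H_1)$ System (\ref{euler}) has a steady solution $\bar U$ with $u>0$, which is smooth and supersonic on $[-l,0]$, smooth and subsonic on $[0,L]$, and has a shock at $x=0$.

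The nozzle is called \emph{divergent} if

$(H_2)$ $A'(0)>0$, and $A'\ge0$ on $[0,L]$.

From now on, $\rho,u,p,c,h,M,Z,\mu$ refer to the steady flow. The subscript $0$ denotes the value at $0+$, and $u_s=u(0-)$. The quantities $A\rho u$ and $u^2/2+h$ are constant along the nozzle, and $p\rho^{-\gamma}$ is constant on each side of the shock. Hence
\begin{equation}\label{steady}
\frac{A'}{A}=-(1-M^2)\frac{u'}{u},\qquad \frac{M'}{M}=(1+\mu)\frac{u'}{u},\qquad \frac{Z'}{Z}=(1-\mu)\frac{u'}{u}.
\end{equation}
The normal shock relations give
\begin{equation}\label{normal}
\frac{\gamma-1}{2\gamma}<M_0^2<1,\qquad \frac{u_s}{u_0}-1=\frac{2(1-M_0^2)}{(\gamma+1)M_0^2}.
\end{equation}
Conversely, fix a state behind the shock with $M_0$ in this range, and let $c_*$ be the sonic speed determined by its value of $u^2/2+h$. Every smooth function $u:[0,L]\to(0,c_*)$ with $u(0)=u_0$ defines a nozzle by (\ref{steady}). Extending $A$ smoothly to a short interval $[-l,0]$, we obtain a steady shock satisfying $(H_1)$.

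Extend both branches of $\bar U$ smoothly a little beyond $0$. Fix a smooth function $\chi$ with $\chi(0)=1$ and $\chi(-l)=\chi(L)=0$. For a solution with a shock at $\xi(t)$, put $x=y+\xi\chi(y)$ and $V(t,y)=U(t,x)-\bar U(x)$, using the supersonic branch for $y<0$ and the subsonic branch for $y>0$. If $\mathsf A(U)$ is the coefficient matrix of (\ref{euler}) in the variables $U$, then
\begin{equation}\label{V}
V_t+\mathcal AV_y=\mathcal B(x,V),\qquad \mathcal A=\frac{\mathsf A(\bar U(x)+V)-\dot\xi\chi I}{1+\xi\chi'},\qquad \mathcal B(x,0)=0 .
\end{equation}
We measure the perturbation by
\[
\mathcal N(t)=\|V(t)\|_{H^2(-l,0)}+\|V(t)\|_{H^2(0,L)}+|\xi(t)| .
\]

Initial data are \emph{admissible} if they are $C^3$ on each side of the shock and satisfy the compatibility conditions up to order three at both ends and at the shock. The boundaries are non-characteristic. By (\ref{shock}) and (\ref{exit}) below, the boundary conditions can be solved for $\dot\xi$ and the incoming characteristic variables. In this situation the classical theory \cite{LY} gives a unique piecewise $C^3$ solution, which can be continued as long as $\|V\|_{C^1}+|\xi|$ stays below a fixed small constant.

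The shock is \emph{exponentially stable} if all admissible data with small $\mathcal N(0)$ give global solutions with $\mathcal N(t)\le Ce^{-\beta t}\mathcal N(0)$, for some constants $C,\beta>0$. It is \emph{unstable} if there is $\varepsilon_0>0$ such that $\mathcal N(t)$ reaches $\varepsilon_0$ for some admissible data with arbitrarily small $\mathcal N(0)$.

\subsection{The Linearized Problem}

In the linearized problem we write $x$ for $y$. On $[0,L]$, let $V=(\delta\rho,\delta u,\delta p)$ and
\[
P=\frac{\delta p}{\rho},\qquad \sigma=\frac{P}{c^2}-\frac{\delta\rho}{\rho},\qquad F=P+u\,\delta u,\qquad G=\frac P{c^2}+\frac{\delta u}{u}.
\]
Thus $\sigma$ is proportional to the entropy perturbation. The perturbations of $\rho u$ and of $u^2/2+h$ are $\rho u(G-\sigma)$ and $F+h\sigma$. Using $p'/\rho=c^2\rho'/\rho=-uu'$, the linearized equations become
\begin{equation}\label{FG}
\delta u_t+F_x=uu'\sigma,\qquad c^{-2}P_t+uG_x=0,\qquad \sigma_t+u\sigma_x=0 .
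\end{equation}
The acoustic characteristic variables are $w_\pm=F\pm ZG=(1\pm M)(P\pm c\,\delta u)$. In terms of them,
\begin{equation}\label{lin}
\left\{\begin{aligned}
\frac{\partial_tw_+}{c+u}+\partial_xw_+&=uu'\sigma+\frac{Z'}{2Z}(w_+-w_-),\\
-\frac{\partial_tw_-}{c-u}+\partial_xw_-&=uu'\sigma-\frac{Z'}{2Z}(w_+-w_-),\\
\frac{\sigma_t}{u}+\sigma_x&=0 .
\end{aligned}\right.
\end{equation}
The exit condition $P=0$ reads
\begin{equation}\label{exit}
(1+M)w_-+(1-M)w_+=0\quad\text{at }x=L .
\end{equation}

To linearize (\ref{RH}), first let the supersonic flow be unperturbed. Put
\begin{equation}\label{const}
\begin{gathered}
k=\frac{u_0(u_s-u_0)}{u_s},\qquad a=\frac{u_sA'(0)}{A(0)},\\
q=(\gamma-1)M_0,\qquad d=\frac{2(\gamma-1)(1-M_0^2)}{\gamma+1},\qquad b=\frac{1-d}{M_0}.
\end{gathered}
\end{equation}
By (\ref{normal}), $0<d<(\gamma-1)/\gamma$, so $b>0$. Both steady branches satisfy $(\rho u^2+p)'=-\rho u^2A'/A$. The three conditions (\ref{RH}) therefore give, at $x=0+$,
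\[
u_0^2(G-\sigma)=k\dot\xi,\qquad F+u_0^2(G-\sigma)=-ka\xi,\qquad F+h_0\sigma=-(u_s-u_0)\dot\xi .
\]
Solving them with the help of (\ref{normal}), we obtain
\begin{equation}\label{shock}
\begin{aligned}
w_+&=k\big[(b-1)\dot\xi+(q-1)a\xi\big],\\
w_-&=-k\big[(b+1)\dot\xi+(q+1)a\xi\big],\\
u_0^2\sigma&=k\big[-d\,\dot\xi+M_0q\,a\xi\big].
\end{aligned}
\end{equation}
A perturbation of the supersonic flow adds terms linear in $V(0-)$ to the right-hand sides.

\subsection{The Characteristic Equation}

For $\lambda\in\mathbb C$, replace $\partial_t$ by $\lambda$ in (\ref{lin}). Solve the resulting ordinary differential equation with the initial values (\ref{shock}), where $\xi=1$ and $\dot\xi=\lambda$. The eigenvalues are the roots of the entire function
\[
D(\lambda)=\big((1+M)w_-+(1-M)w_+\big)\big|_{x=L}=2(F-u^2G)\big|_{x=L}.
\]
We need two of its properties.

The first concerns large $\lambda$. In the variables $(w_+/\sqrt Z,\,w_-/\sqrt Z,\,\sigma)$, the coefficient matrix of the equation is the sum of
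\[
\lambda\,{\rm diag}\Big(-\frac1{c+u},\ \frac1{c-u},\ -\frac1u\Big)
\]
and a matrix with zero diagonal. The three diagonal entries are distinct, so a substitution of the form $I+Q(x)/\lambda$ reduces the second matrix to $O(1/|\lambda|)$. Put
\[
T_1=\frac1{c+u}+\frac1{c-u},\qquad T_2=\frac1u+\frac1{c-u},\qquad\text{so that}\quad \frac{T_1}{T_2}=\frac{2M}{1+M}<1 .
\]
By Gronwall's inequality, as $|\lambda|\to\infty$ in ${\rm Re}\,\lambda\ge0$,
\begin{multline}\label{high}
D(\lambda)\,e^{-\lambda\int_0^L\frac{dx}{c-u}}=-k\lambda\sqrt{\frac{Z(L)}{Z_0}}\,\Big[(1+M(L))(b+1)\\
-(1-M(L))(b-1)e^{-\lambda\int_0^LT_1dx}+O(|\lambda|^{-1})\Big].
\end{multline}
The bracket stays away from zero, because $b>0$. Hence $D$ has finitely many roots with ${\rm Re}\,\lambda\ge0$.

The second concerns the dependence on the nozzle. With $H=F-u^2\sigma/2$, equations (\ref{FG}) give
\begin{equation}\label{H}
H'=-\lambda\Big(\delta u-\frac{u\sigma}2\Big),\quad G'=-\frac{\lambda P}{uc^2},\quad \sigma'=-\frac{\lambda\sigma}{u},\quad D=\big(2H+u^2(\sigma-2G)\big)\big|_{x=L}.
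\end{equation}
Here $P$ and $\delta u$ are linear in $(H,G,\sigma)$, with coefficients that are smooth functions of $u\in(0,c_*)$. The derivative $u'$ does not appear. Thus $D$ makes sense for discontinuous profiles $u$, with $a$ regarded as a parameter. If the shock state, $a$ and $u(L)$ are fixed, and the profiles converge almost everywhere with values in a compact subset of $(0,c_*)$, then $D$ converges locally uniformly.

Finally, define
\[
r_1=\frac{|b-1|}{b+1},\qquad r_2=\frac{|q-1|}{q+1},\qquad e_1=\frac d{b+1},\qquad e_2=\frac{M_0q}{q+1},
\]
and
\begin{equation}\label{Gamma}
\Gamma(\gamma,M_0)=\max_{0\le\tau\le1}\Big(\sqrt{\tau r_1^2+(1-\tau)r_2^2}+\sqrt{\tau e_1^2+(1-\tau)e_2^2}\Big).
\end{equation}
Take $a>0$, $\xi=1$ and $\dot\xi=i\omega$ in (\ref{shock}), and put $\tau=k^2(b+1)^2\omega^2/|w_-|^2$. We find
\begin{equation}\label{gain}
\Gamma=\sup_{\omega>0}\frac{|w_+|+u_0^2|\sigma|}{|w_-|}.
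\end{equation}
So $\Gamma$ compares the two waves emitted by the shock with the wave that strikes it.

\section{Nonlinear Stability and Instability}\label{s3}

\subsection{A Weighted Energy for the Linearized Problem}

Assume $(H_2)$ and $\Gamma<1$. For $B_1,B_2\ge0$ we have
\[
(\sqrt{B_1}+\sqrt{B_2})^2=\inf_{0<\theta<1}\Big(\frac{B_1}{\theta}+\frac{B_2}{1-\theta}\Big).
\]
Insert this in (\ref{Gamma}). The resulting expression is affine in $\tau\in[0,1]$ and convex in $\theta$, so the maximum and the infimum can be exchanged \cite{Sion}. Hence there is $\theta\in(0,1)$ with
\begin{equation}\label{theta}
\frac{r_i^2}{\theta}+\frac{e_i^2}{1-\theta}<1,\qquad i=1,2 .
\end{equation}
Define $\epsilon>0$ by $\epsilon M_0=(1-\theta)/(1+\theta)$. The energy is constructed in three steps.

\textbf{Step 1} The subsonic region.

For functions $m(x)\in(0,1)$ and $\nu(x)>0$, define a density and a flux by
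\[
\begin{aligned}
\Pi&=\frac{w_+^2}{(1-m)Z(c+u)}+\frac{w_-^2}{(1+m)Z(c-u)}+\frac{\nu\sigma^2}{u},\\
\Phi&=\frac{w_+^2}{(1-m)Z}-\frac{w_-^2}{(1+m)Z}+\nu\sigma^2 .
\end{aligned}
\]
Let $X=w_+/((1-m)\sqrt Z)$ and $Y=w_-/((1+m)\sqrt Z)$. By (\ref{lin}),
\begin{equation}\label{Q}
\Pi_t+\Phi_x=m'(X^2+Y^2)-2m\frac{Z'}ZXY+\frac{2uu'}{\sqrt Z}\,\sigma(X-Y)+\nu'\sigma^2 .
\end{equation}
Choose
\[
m=\epsilon M,\qquad \nu=\frac{u^2}{2\epsilon}.
\]
By $(H_2)$ and (\ref{steady}), $u'\le0$ and $M'\le0$, so $0<m\le\epsilon M_0<1$. Using (\ref{steady}) and $mZ=\epsilon u^2$, we can write (\ref{Q}) as
\begin{equation}\label{square}
\Pi_t+\Phi_x=m\,\frac{u'}{u}\bigg[\Big(X-Y+\frac{u^2\sigma}{m\sqrt Z}\Big)^2+\mu(X+Y)^2\bigg]\le0 .
\end{equation}

\textbf{Step 2} The exit and the shock.

Under (\ref{exit}) we have $|w_-|\le|w_+|$ at $x=L$. Hence $\Phi(L)$ is positive definite there. At the shock,
\[
(1+\epsilon M_0)Z_0\,\Phi(0)=\frac{w_+^2}{\theta}+\frac{(u_0^2\sigma)^2}{1-\theta}-w_-^2=-k^2\big(c_{11}\dot\xi^2+2c_{12}\,a\xi\dot\xi+c_{22}\,a^2\xi^2\big),
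\]
where, by (\ref{shock}),
\[
\begin{aligned}
c_{11}&=(b+1)^2-\frac{(b-1)^2}\theta-\frac{d^2}{1-\theta},\\
c_{22}&=(q+1)^2-\frac{(q-1)^2}\theta-\frac{M_0^2q^2}{1-\theta},\\
c_{12}&=(b+1)(q+1)-\frac{(b-1)(q-1)}\theta+\frac{dM_0q}{1-\theta}.
\end{aligned}
\]
Condition (\ref{theta}) says that $c_{11},c_{22}>0$. The Cauchy--Schwarz inequality then gives $c_{12}>0$. Since $a>0$, the constant
\[
K_0=\frac{k^2c_{12}\,a}{(1+\epsilon M_0)Z_0}
\]
is positive, and $\Phi(0)+2K_0\xi\dot\xi$ is negative definite in $(\xi,\dot\xi)$.

To make (\ref{square}) strict, replace $m$ by $\epsilon M-\eta e^{C_1x}$ and $\nu$ by $u^2/(2\epsilon)-\eta x$, where $C_1>\max|Z'/Z|$. As a quadratic form in $(X,Y,\sigma)$, the right-hand side of (\ref{Q}) changes by
\[
-\eta e^{C_1x}\Big(C_1(X^2+Y^2)-2\frac{Z'}{Z}XY\Big)-\eta\sigma^2,
\]
so it becomes negative definite. For small $\eta>0$ the weights remain admissible, and the two boundary forms keep their strict signs.

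\textbf{Step 3} The supersonic region.

On $[-l,0]$ all three characteristic speeds are positive. Give the square of each characteristic variable the weight $C_2e^{-C_3x}$. For large $C_3$ the interior form is negative definite. The flux vanishes at $x=-l$, where $V=0$. For large $C_2$, the outgoing flux at $0-$ absorbs the terms in $V(0-)$ that were omitted from (\ref{shock}).

Let $E$ be the sum of this energy, $\int_0^L\Pi\,dx$ and $K_0\xi^2$. It has the form
\[
E=\int V^T\mathsf L^T\mathsf D\,\mathsf LV\,dx+K_0\xi^2,
\]
where the rows of $\mathsf L$ are left eigenvectors of $\mathsf A(\bar U)$ and $\mathsf D(x)$ is diagonal and positive. Suppose that $(V,\xi)$ solves the linearized problem up to an interior error $f$ and an error $g$ in the shock conditions. The three steps and Young's inequality give
\begin{equation}\label{linest}
\dot E\le-\beta_0\big(\|V\|^2+\xi^2+|V|_\partial^2\big)+C\big(\|f\|^2+|g|^2\big),\qquad \beta_0>0 .
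\end{equation}
Here $\|\cdot\|$ is the $L^2$ norm, and $|V|_\partial$ is the norm of the traces at $0-$, $0+$ and $L$.

\subsection{Nonlinear Stability}

Keep the same assumptions, and consider a solution of (\ref{V}) on a time interval where $\mathcal N$ is small. Conditions (\ref{RH}) express $\dot\xi$ as a smooth function of $\xi$ and the traces of $V$. By (\ref{V}) and the Sobolev embedding,
\[
\|V\|_{C^1}+\|V_t\|_{C^0}+|\dot\xi|+|\ddot\xi|\le C\mathcal N,\qquad |\dddot\xi|\le C(\mathcal N+|V_{tt}|_\partial).
\]
Since $\mathcal A$ is invertible, (\ref{V}) also expresses $y$-derivatives through $t$-derivatives. Hence $\mathcal N^2$ is equivalent to
\[
\sum_{j=0}^2\big(\|\partial_t^jV\|^2+|\partial_t^j\xi|^2\big).
\]

Fix $j\in\{0,1,2\}$, and put $W=\partial_t^jV$ and $\zeta=\partial_t^j\xi$. Then
\[
W_t+\mathcal AW_y=\mathcal B_V(y,0)W+f_j .
\]
Moreover, $(W,\zeta)$ satisfies the inflow and exit conditions exactly, and the linearized shock conditions up to an error $g_j$. The errors are at least quadratic. The highest-order terms are
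\[
\mathcal A_tV_{ty},\qquad \mathcal A_{tt}V_y,\qquad (\mathcal B_V(x,V)-\mathcal B_V(y,0))V_{tt}
\]
in $f_2$, and $O(\mathcal N)(|V_{tt}|_\partial+|\dddot\xi|)$ in $g_2$. The bounds above give
\[
\|f_j\|+|g_j|\le C\mathcal N(\mathcal N+|V_{tt}|_\partial).
\]

Let $E_j$ be the energy $E$ of $(W,\zeta)$, with the same $\mathsf D(y)$, but with $\mathsf L$ evaluated at the actual state $\bar U(x)+V$. Then $\mathsf S=\mathsf L^T\mathsf D\mathsf L$ makes $\mathsf S\mathcal A$ exactly symmetric. The matrices $\mathsf S$, $\mathsf S_t$, $\mathsf S\mathcal A$ and $(\mathsf S\mathcal A)_y$ differ from their steady values by $O(\mathcal N)$, uniformly in $y$. The integration by parts that led to (\ref{linest}) therefore applies to $E_j$, with an additional error
\[
C\mathcal N\big(\|W\|^2+|W|_\partial^2\big).
\]
For small $\mathcal N$ this error is absorbed. Summing over $j$, we obtain
\[
\frac d{dt}\sum_jE_j\le-\beta_1\big(\mathcal N^2+|V_{tt}|_\partial^2\big)+C\mathcal N^2\big(\mathcal N^2+|V_{tt}|_\partial^2\big)\le-2\beta\sum_jE_j ,
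\]
with $\beta_1,\beta>0$. Thus $\mathcal N(t)\le Ce^{-\beta t}\mathcal N(0)$ as long as $\mathcal N$ is small. A continuity argument and the continuation principle give the following theorem.

\begin{theorem}\label{t1}
Suppose that $(H_1)$ and $(H_2)$ hold and that $\Gamma(\gamma,M_0)<1$. Then the steady transonic shock is exponentially stable.
\end{theorem}

\subsection{Nonlinear Instability}

Now assume only $(H_1)$, and suppose that $D$ has a root with positive real part. By (\ref{high}), there is a root $\lambda_*$ whose real part $\Lambda>0$ is maximal. We leave the supersonic flow unperturbed, and work in the Hilbert space of pairs $\mathbf x=(V,\xi)\in L^2(0,L)\times\mathbb C$.

Give $w_+^2,w_-^2,\sigma^2$ positive weights, with the weight of $w_-^2$ large at $x=0$ and that of $w_+^2$ large at $x=L$. For the linearized problem with errors $f,g$, this gives, in an equivalent norm,
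\begin{equation}\label{crude}
\frac d{dt}\|\mathbf x\|^2\le C\big(\|\mathbf x\|^2+\|f\|^2+|g|^2\big).
\end{equation}

Next consider the resolvent equation with a right-hand side of norm one, in a strip $9\Lambda/8\le{\rm Re}\,\lambda\le C'$. The fundamental matrix of (\ref{lin}) is bounded in the strip. Integrating from $x=0$, we find
\[
\|V\|\le C\big(1+(1+|\lambda|)|\xi|\big),\qquad |\xi D(\lambda)|\le C .
\]
Also $|D(\lambda)|\ge(1+|\lambda|)/C$ in the strip, by (\ref{high}). So the resolvent exists and is bounded there.

By (\ref{crude}) and the Lumer--Phillips theorem, the linearized problem generates a strongly continuous semigroup $S(t)$, and the resolvent is also bounded for large ${\rm Re}\,\lambda$. We now use the Gearhart--Pr\"uss theorem \cite{Pruss}: in a Hilbert space, a resolvent bounded on ${\rm Re}\,\lambda\ge\kappa$ implies $\|S(t)\|\le Ce^{\kappa t}$. It gives
\[
\|S(t)\|\le Ce^{9\Lambda t/8}.
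\]

Suppose that a solution of (\ref{V}) satisfies $\mathcal N\le\varepsilon_1$, where $\varepsilon_1$ is small and fixed. It solves the linearized problem with errors
\[
\|f\|+|g|\le C(\|V\|_{C^0}+|\xi|)(\|V\|_{H^1}+|\xi|)\le C\|\mathbf x\|^{5/4}.
\]
The last step uses $\|V\|_{C^0}\le C\|V\|^{3/4}\|V\|_{H^2}^{1/4}$ and $\|V\|_{H^1}\le C\|V\|^{1/2}\|V\|_{H^2}^{1/2}$. Apply (\ref{crude}) on $[j,j+1]$, first to the solution and then to its difference from $S(t-j)\mathbf x(j)$. This gives
\begin{equation}\label{step}
\mathbf x(j+1)=S(1)\mathbf x(j)+O\big(\|\mathbf x(j)\|^{5/4}\big).
\end{equation}

Let $\varphi$ be an eigenfunction for $\lambda_*$, chosen real if $\lambda_*$ is real. It is smooth and satisfies the linearized compatibility conditions. Correcting the incoming components near the two boundaries, we obtain admissible data
\[
\mathbf x(0)=\delta\,{\rm Re}\,\varphi+O(\delta^2),\qquad \mathcal N(0)=O(\delta).
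\]
Put $\delta_j=\delta e^{\Lambda j}$. The norm of $\delta\,{\rm Re}(e^{\lambda_*j}\varphi)$ is comparable to $\delta_j$. Since $9/8<5/4$, summation of (\ref{step}) and induction on $j$ give
\[
\big\|\mathbf x(j)-\delta\,{\rm Re}(e^{\lambda_*j}\varphi)\big\|\le C\delta_j^{5/4},
\]
as long as $\delta_j\le\delta_*$ and $\mathcal N\le\varepsilon_1$. Here $\delta_*>0$ is small and independent of $\delta$. So either $\mathcal N$ reaches $\varepsilon_1$, or $\|\mathbf x(j)\|$ reaches a fixed multiple of $\delta_*$. We have proved the following theorem.

\begin{theorem}\label{t2}
Suppose that $(H_1)$ holds and that $D$ has a root with positive real part. Then the steady transonic shock is unstable.
\end{theorem}

\begin{remark}
For $\lambda=0$ the solution of (\ref{H}) is constant, with $G=\sigma=kM_0qa/u_0^2$ and $H=-(h_0+u_0^2/2)\sigma$. Hence $D(0)$ has the sign of $-A'(0)$. By (\ref{high}), $D(\lambda)<0$ for large real $\lambda$. So a shock with $A'(0)<0$ is always unstable, with no smallness assumption. When $A'(0)>0$, no root can cross the imaginary axis at the origin.
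\end{remark}

\section{Application to Divergent Nozzles}\label{s4}

In this section we evaluate the criterion of Theorem \ref{t1} and show that it is sharp.

\subsection{Stability for $1<\gamma\le3$}

By (\ref{Gamma}), $\Gamma\le\max_ir_i+\max_je_j$. It is therefore enough to check that $e_j<1-r_i$ for $i,j=1,2$. For $1<\gamma\le3$, (\ref{normal}) and (\ref{const}) give
\[
d<\frac{\gamma-1}\gamma\le\frac23,\qquad d\le1-M_0^2,\qquad M_0\le b<\frac1{M_0},\qquad q<2 .
\]
It follows that
\[
1-r_1=\frac2{1+\max(b,1/b)}\ge\frac{2M_0}{1+M_0},\qquad e_1=\frac{dM_0}{M_0+1-d}<\frac{2M_0}{1+3M_0},\qquad e_2<M_0 .
\]
Thus $e_1,e_2<1-r_1$. For $r_2$ there are two cases.

\textbf{Case 1} If $q<1$, then $1-r_2=2q/(1+q)>q$. We have $e_2<q$, and
\[
e_1<\frac{dM_0}{1-d}<(\gamma-1)M_0=q .
\]

\textbf{Case 2} If $q\ge1$, then $1-r_2=2/(1+q)>2/3>e_1$. The remaining inequality $e_2<2/(1+q)$ is equivalent to $(\gamma-1)M_0^2<2$, which holds because $\gamma\le3$ and $M_0<1$.

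Hence $\Gamma<1$, and Theorem \ref{t1} gives the following result.

\begin{theorem}\label{t3}
Let $1<\gamma\le3$. Then every steady transonic shock of (\ref{euler}) in a divergent nozzle is exponentially stable, whatever the strength of the shock and the length and slope of the nozzle.
\end{theorem}

\begin{remark}
For $A(x)=(R+x)^{n-1}$ with $R>l$ and $n=2,3$, system (\ref{euler}) is exactly the Euler system for radial flows. For $\gamma\le3$, the radial transonic shocks of \cite{CF} are therefore stable under radial perturbations, with no restriction on the inner and outer radii.
\end{remark}

\subsection{Instability for $\Gamma>1$}

Fix a shock state with $\Gamma(\gamma,M_0)>1$, and fix $a>0$. We use a long, almost straight duct that ends in a rapid expansion.

\textbf{Step 1} A limiting profile.

Let $u\equiv u_1$ on $(0,L)$, where $u_1<u_0$, and denote the corresponding values of $c,M,T_1,T_2$ by $c_1,M_1,T_1,T_2$. By (\ref{H}), the variables $H,G,\sigma$ are continuous across the step from $u_0$ to $u_1$. Let $w_\pm^1(\lambda)$ and $\sigma^1(\lambda)$ be the characteristic variables just after this step. They do not depend on $L$, and they tend to the values (\ref{shock}) as $u_1\to u_0$. By (\ref{gain}), we can choose $\omega>0$, and then $u_1$ close to $u_0$ with $M_1$ irrational, so that
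\begin{equation}\label{tri}
0<|w_-^1(i\omega)|<|w_+^1(i\omega)|+u_1^2|\sigma^1(i\omega)| .
\end{equation}
If $u(L)$ is set equal to zero in the formula for $D$ in (\ref{H}), then $D=2H(L)$, and $2H=w_++w_--u_1^2\sigma$ on $(0,L)$. Integrating (\ref{lin}) along the straight duct gives
\[
D(\lambda)e^{-\lambda L/(c_1-u_1)}=w_-^1(\lambda)+w_+^1(\lambda)e^{-\lambda LT_1}-u_1^2\sigma^1(\lambda)e^{-\lambda LT_2}.
\]

\textbf{Step 2} The choice of the length.

The ratio $T_1/T_2=2M_1/(1+M_1)$ is irrational. By Kronecker's theorem, the pair $(e^{-i\omega LT_1},e^{-i\omega LT_2})$ approaches any prescribed point of the torus along some sequence $L\to\infty$. Put $\lambda=i\omega+s/L$. For a suitable sequence, the right-hand side above converges, locally uniformly in $s$, to a constant of modulus one times
\[
|w_-^1(i\omega)|-|w_+^1(i\omega)|e^{-sT_1}-u_1^2|\sigma^1(i\omega)|e^{-sT_2}.
\]
By (\ref{tri}), this function is negative at $s=0$ and positive for large real $s$. So it has a root $s_*>0$. By Hurwitz's theorem, $D$ has a non-real root with positive real part for all large $L$ in the sequence. Fix one such $L$.

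\textbf{Step 3} A smooth nozzle.

By (\ref{H}) and Hurwitz's theorem, the root persists when $u(L)$ is a small positive number $u_L$. Take smooth profiles with $u'<0$ on $[0,L]$, $u(0)=u_0$ and $u(L)=u_L$, which converge to $u_1$ on $(0,L)$. Choose $u'(0)$ so that (\ref{steady}) and (\ref{const}) give the prescribed value of $a$. The corresponding nozzles have $A'>0$, and their characteristic functions converge locally uniformly. The root therefore persists again, and Theorem \ref{t2} applies.

It remains to see when $\Gamma>1$. If $\gamma>3$ and $2/(\gamma-1)<M_0^2<1$, then $q>1$. Taking $\tau=0$ in (\ref{Gamma}), we get
\[
\Gamma\ge r_2+e_2=\frac{q-1+(\gamma-1)M_0^2}{q+1}>1 .
\]
For $M_0$ close to $1$ these values also satisfy (\ref{normal}). Together with Theorem \ref{t3}, this proves the following theorem.

\begin{theorem}\label{t4}
(1) Suppose that $M_0$ satisfies (\ref{normal}) and $\Gamma(\gamma,M_0)>1$. Then there is a smooth nozzle with $A'>0$ everywhere, carrying a steady transonic shock with Mach number $M_0$ behind it, such that $D$ has a pair of non-real roots with positive real part. This shock is unstable.

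(2) All steady transonic shocks in all divergent nozzles are exponentially stable if and only if $\gamma\le3$.
\end{theorem}

\section{Application to a Corrugated Nozzle}\label{s5}

We now show that $(H_2)$ cannot be replaced by the local condition $A'(0)>0$, for any gas. Fix $\gamma>1$, any shock state satisfying (\ref{normal}), and any $\omega>0$. In this section $T_1$ and $T_2$ are evaluated at the state behind the shock. Consider the profile
\[
u(x)=u_0-\frac KL\sin\kappa x,\qquad \kappa=\omega T_2,\qquad K>\frac{4u_0(b+1)}{\kappa d},
\]
and let $L\to\infty$ through multiples of $2\pi/(\omega T_1)$. By (\ref{steady}), $A'(0)>0$ and $a=O(1/L)$. Moreover $A/A(0)-1=O(1/L)$, together with each of its derivatives.

Put $\lambda=i\omega+s/L$ and $z=x/L$, and write
\[
w_+=e^{-i\omega x/(c_0+u_0)}W_+,\qquad w_-=e^{i\omega x/(c_0-u_0)}W_-,\qquad \sigma=e^{-i\omega x/u_0}\Sigma .
\]
In the variable $z\in[0,1]$, each coefficient of the system for $(W_+,W_-,\Sigma)$ is a finite sum of exponentials in $x=Lz$, up to an error $O(1/L)$. The corrugation contributes the wave numbers $\pm\kappa$. The couplings have the following wave numbers, up to sign:
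\begin{itemize}
\item $0$ for the diagonal terms;
\item $\omega T_1$ between $W_+$ and $W_-$;
\item $\omega\big(1/u_0-1/(c_0+u_0)\big)$ from $\Sigma$ to $W_+$;
\item $\omega T_2$ from $\Sigma$ to $W_-$.
\end{itemize}
The first three are smaller than $\kappa$, so only the last is resonant. It comes from the term $Luu'=-u_0K\kappa\cos\kappa x+O(1/L)$.

Integration by parts and Gronwall's inequality remove the oscillating terms. The solution converges, locally uniformly in $s$, to that of
\[
\frac{dW_+}{dz}=-\frac{sW_+}{c_0+u_0},\qquad \frac{dW_-}{dz}=\frac{sW_-}{c_0-u_0}-\frac{u_0K\kappa}2\Sigma,\qquad \frac{d\Sigma}{dz}=-\frac{s\Sigma}{u_0}.
\]
By (\ref{shock}), the limiting initial values are
\[
(W_+,W_-,u_0^2\Sigma)(0)=i\omega k\,\big(b-1,\,-(b+1),\,-d\big).
\]
Since $e^{-i\omega T_1L}=1$, we obtain
\[
\frac{D(\lambda)e^{-\lambda L/(c_0-u_0)}}{i\omega k(1+M_0)}\longrightarrow-(b+1)+\frac{1-M_0}{1+M_0}(b-1)e^{-sT_1}+\frac{K\kappa d}{2u_0}\int_0^1e^{-sT_2z}\,dz .
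\]
By the choice of $K$, the limit is positive at $s=0$. It tends to $-(b+1)$ as $s\to+\infty$, so it has a root $s_*>0$. By Hurwitz's theorem, $D$ has a root $i\omega+(s_*+o(1))/L$. Theorem \ref{t2} now gives the following result.

\begin{theorem}\label{t5}
Let $\gamma>1$, let $M_0$ satisfy (\ref{normal}), and let $\varepsilon>0$. There is a smooth nozzle with
\[
A'(0)>0,\qquad \|A/A(0)-1\|_{C^1}<\varepsilon,
\]
carrying a steady transonic shock with Mach number $M_0$ behind it, such that $D$ has a pair of non-real roots with positive real part. This shock is unstable.
\end{theorem}

\begin{remark}
The slope and the amplitude of these nozzles tend to zero, but the total variation of $A$ does not. Theorem \ref{t5} is therefore consistent with the perturbative results of \cite{Liu,XY}. The instability is due to the entropy: the destabilizing term is proportional to $d$, which measures the entropy emitted by the moving shock.
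\end{remark}

\section{Concluding Remarks}\label{s6}

We have determined when divergence of the nozzle guarantees the stability of a transonic shock for the full quasi-one-dimensional Euler system. For a given gas and shock strength, the answer is governed by the explicit number $\Gamma$. Taken over all shock strengths, it is positive exactly when $\gamma\le3$. In contrast with the isentropic case, the entropy makes the shape of the whole subsonic part relevant, and for every gas a small corrugation can destabilize a shock that stands where the nozzle widens.

Some questions are not answered here. The borderline case $\Gamma=1$, which occurs only for $\gamma>3$, is left open, and perturbations that depend on the transverse variables are not considered. The unstable roots found in sections \ref{s4} and \ref{s5} are complex, which suggests that the shock starts to oscillate through a Hopf bifurcation. We have not proved that such periodic solutions exist.

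\begin{thebibliography}{99}

\bibitem{BC} Bastin, G., Coron, J.-M.: Stability and Boundary Stabilization of 1-D Hyperbolic Systems. Birkh\"auser, Cham (2016)

\bibitem{BCHS} Bastin, G., Coron, J.-M., Hayat, A., Shang, P.: Boundary feedback stabilization of hydraulic jumps. IFAC J. Syst. Control 7, 100026 (2019)

\bibitem{CF} Courant, R., Friedrichs, K.O.: Supersonic Flow and Shock Waves. Interscience, New York (1948)

\bibitem{EGM} Embid, P., Goodman, J., Majda, A.: Multiple steady states for 1-D transonic flow. SIAM J. Sci. Stat. Comput. 5, 21-41 (1984)

\bibitem{FT} Foglizzo, T., Tagger, M.: Entropic-acoustic instability in shocked accretion flows. Astron. Astrophys. 363, 174-183 (2000)

\bibitem{FSV} Friedlander, S., Strauss, W., Vishik, M.: Nonlinear instability in an ideal fluid. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14, 187-209 (1997)

\bibitem{LY} Li, T.-T., Yu, W.-C.: Boundary Value Problems for Quasilinear Hyperbolic Systems. Duke University Mathematics Series V, Durham (1985)

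\bibitem{Liu} Liu, T.-P.: Nonlinear stability and instability of transonic flows through a nozzle. Comm. Math. Phys. 83, 243-260 (1982)

\bibitem{MC} Marble, F.E., Candel, S.M.: Acoustic disturbance from gas non-uniformities convected through a nozzle. J. Sound Vib. 55, 225-243 (1977)

\bibitem{OS} Ohnawa, M., Suzuki, M.: Asymptotic stability of transonic steady nozzle flows. arXiv:2610.33951 (2026)

\bibitem{Pruss} Pr\"uss, J.: On the spectrum of $C_0$-semigroups. Trans. Amer. Math. Soc. 284, 847-857 (1984)

\bibitem{QWYZ} Qu, P., Wang, J., Yu, H., Zhang, X.: On the well-posedness of periodic strong transonic shocks in divergent nozzles. arXiv:2608.27852 (2026)

\bibitem{RXX} Rauch, J., Xie, C., Xin, Z.: Global stability of steady transonic Euler shocks in quasi-one-dimensional nozzles. J. Math. Pures Appl. 99, 395-408 (2013)

\bibitem{Sion} Sion, M.: On general minimax theorems. Pacific J. Math. 8, 171-176 (1958)

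\bibitem{XY} Xin, Z., Yin, H.: The transonic shock in a nozzle, 2-D and 3-D complete Euler systems. J. Differ. Equations 245, 1014-1085 (2008)

\bibitem{ZQY} Zhang, X., Qu, P., Yu, H.: Time-periodic transonic shock solution in divergent nozzles. arXiv:2501.15212 (2025)

\end{thebibliography}

\end{document}
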